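\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The optimal nullity bound in hyperbolic space]{The optimal nullity bound for complete submanifolds of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C40; Secondary 53C42}
\keywords{complete submanifolds, relative nullity, splitting tensor, Veronese surface, Milnor's conjecture}

\begin{abstract}
We determine how much relative nullity a complete submanifold $M^n$ of hyperbolic space can have if its second fundamental form is bounded away from zero. The minimum index of relative nullity must be less than $n/2$, with one exception up to coverings: a four-dimensional hypersurface bounded at infinity by the Veronese surface. Every value less than $n/2$ occurs. This replaces a quadratic bound of Canevari, de Freitas, Guimar\~aes, Manfio and dos Santos by the optimal one. For submanifolds of codimension $p$ with nonpositive extrinsic curvature, we weaken their hypothesis $n\geq 2p^2+3p$ to $n\geq 2p+1$. In particular, their version of Milnor's conjecture for hypersurfaces of $\Hy^{n+1}$ holds for every $n\geq3$.
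\end{abstract}

\maketitle

\section{Introduction}

The relative nullity of an isometric immersion $f$ of a manifold $M^n$ into a space form goes back to Chern-Kuiper \cite{CK}. It assigns to each point $x$ the kernel $\Delta(x)$ of the second fundamental form $\alpha$, whose dimension $\nu(x)$ is the index of relative nullity. We write $\nu_0=\min\nu$ and $\nu_0^\perp=n-\nu_0$. On the open set where $\nu=\nu_0$, the distribution $\Delta$ has totally geodesic leaves, and these are complete when $M^n$ is (see \cite{DT}). All our manifolds are smooth and connected.

The geometry along these leaves is governed by the splitting tensor and its Riccati equation, studied by Rosenthal \cite{Ro}, Ferus \cite{Fe1} and Abe \cite{Ab}. In the sphere, this equation forces a complete submanifold with enough relative nullity to be totally geodesic \cite{Fe1}. Hyperbolic space is much more flexible, as the isometric immersions $\Hy^n\to\Hy^{n+1}$ already show \cite{Fe2}. Structure theorems are known under additional hypotheses; see Dajczer-Kasioumis-Savas-Halilaj-Vlachos \cite{DKSV} for minimal submanifolds and Gorodski-Guimar\~aes \cite{GG} for the intrinsic counterpart.

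Canevari, de Freitas, Guimar\~aes, Manfio and dos Santos \cite{CFGMS} found a restriction that needs no such hypothesis. By integrating the Codazzi equation along the leaves, they showed that enough relative nullity forces $\inf\|\alpha\|=0$. In their terminology, $f$ does not have \emph{extrinsic geometry bounded away from zero}. The purpose of this article is to find exactly how much relative nullity is needed.

\subsection{The optimal index of relative nullity}
Theorem 1 of \cite{CFGMS} states that $\inf\|\alpha\|=0$ for every complete submanifold of $\Hy^m$ with
\[
\nu_0\geq\nu_0^\perp(\nu_0^\perp+1)/2 .
\]
We know of no later improvement. We show that the true threshold is $\nu_0\geq\nu_0^\perp$, apart from one example.

To describe it, identify the Lorentz space $\Lo^6$ with the real symmetric $3\times3$ matrices, endowed with $\ip{P}{P'}=\tr PP'-\tr P\tr P'$, and put
\[
\mathcal V^4=\{P:\ \ip PP=-1,\ \tr P>0,\ \det P=0\}\subset\Hy^5 .
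\]
This is a complete hypersurface with $\nu\equiv2$ whose two nonzero principal curvatures have product $4$. Its ideal boundary is the Veronese surface of $\Sp^4$.

\begin{theorem}\label{main}
Let $f:M^n\to\Hy^m$ be an isometric immersion of a complete Riemannian manifold with $\nu_0\geq\nu_0^\perp$, that is, $\nu_0\geq n/2$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] There is a unit speed geodesic $\gamma$ in a leaf of minimum relative nullity with $\|\alpha_{\gamma(t)}\|=O(e^{-t})$ as $t\to\infty$.
\item[(ii)] $n=4$ and, up to an isometry of $\Hy^m$, $f$ is a covering with one or two sheets of $\mathcal V^4\subset\Hy^5\subset\Hy^m$.
\end{itemize}
If $\nu_0>n/2$, then the decay in \textup{(i)} holds from every point where $\nu=\nu_0$, in almost every direction of $\Delta$.
\end{theorem}

The bound cannot be lowered in any dimension, even for hypersurfaces.

\begin{theorem}\label{sharp}
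For all integers $0\leq k<n/2$ there is a complete, properly embedded hypersurface of $\Hy^{n+1}$ with $\nu_0=k$ and $\|\alpha\|\geq2$ everywhere.
\end{theorem}

Thus a complete $n$-dimensional submanifold of hyperbolic space with minimum index $\nu_0$ and extrinsic geometry bounded away from zero exists if and only if $\nu_0<n/2$ or $(n,\nu_0)=(4,2)$.

\subsection{Submanifolds with nonpositive extrinsic curvature}
Florit \cite{Fl} proved that $\nu\geq n-2p$ for submanifolds of codimension $p$ with nonpositive extrinsic curvature. From this estimate, \cite[Theorem 2]{CFGMS} deduces that $\inf\|\alpha\|=0$ if $M^n$ is complete and $n\geq2p^2+3p$. Theorem \ref{main} lowers this to $n\geq4p$. By using the curvature assumption along the leaves, we reach the whole range in which Florit's estimate guarantees relative nullity.

\begin{theorem}\label{nonpos}
Let $f:M^n\to\Hy^{n+p}$ be an isometric immersion of a complete Riemannian manifold with nonpositive extrinsic curvature. If $\nu_0\geq2$, or if $n\geq2p+1$, then $\inf\|\alpha\|=0$.
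\end{theorem}

We do not claim that the bound $n\geq 2p+1$ is optimal. Since the mean curvature vector $\mathcal H$ satisfies $n\|\mathcal H\|^2\leq\|\alpha\|^2$, we get the following extension of \cite[Corollary 1]{CFGMS}.

\begin{corollary}
Under the hypotheses of Theorem \ref{nonpos}, if $\|\mathcal H\|$ is constant, then $f$ is minimal.
\end{corollary}

\section{Proofs}

Throughout, $f:M^n\to\Hy^m\subset\Lo^{m+1}$ is an isometric immersion of a complete manifold, $k=\nu_0$, $q=\nu_0^\perp$ and $U=\{\nu=k\}$. Theorems \ref{main} and \ref{nonpos} are trivial for totally geodesic immersions, so we assume that $0<k<n$.

For $x\in U$ put
\[
E=\Delta^\perp(x),\qquad V=\R f(x)\oplus f_*\Delta(x).
\]
Then $V$ is a Lorentzian subspace of dimension $k+1$, and $\alpha$ has trivial kernel on $E$. The splitting tensor is $C_TX=-(\nabla_XT)_{\Delta^\perp}$, for $T\in\Delta$ and $X\in\Delta^\perp$. We encode it in the linear map
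\[
J:V\to\operatorname{End}(E),\qquad J\big(tf(x)+f_*T\big)=tI-C_T .
\]
We will use the following facts from \cite[Lemma 1 and Proposition 1]{CFGMS}.

\begin{lemma}\label{jacobi}
For all $v\in V$ and $X,Y\in E$ we have $\alpha(J(v)X,Y)=\alpha(X,J(v)Y)$. If $v$ is timelike, then $J(v)$ is invertible, and we set
\[
\alpha^v(X,Y)=\alpha(J(v)^{-1}X,Y).
\]
Let $\gamma$ be the geodesic with unit initial velocity $T\in\Delta(x)$, so that $v(t)=f(\gamma(t))=\cosh t\,f(x)+\sinh t\,f_*T$. Then parallel transport along $\gamma$ identifies the restriction of $\alpha_{\gamma(t)}$ to $\Delta^\perp$ with $\alpha^{v(t)}$. Moreover, $\frac{D}{dt}C_{\gamma'}=C_{\gamma'}^2-I$.
\end{lemma}

Call $x\in U$ \emph{critical} if $J(v)$ is singular for every lightlike $v\in V$. Equivalently, $1$ is an eigenvalue of $C_T$ for every unit $T\in\Delta(x)$. Since $2e^{-t}J(v(t))\to I-C_T$, we have, as observed in \cite{CFGMS},
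\begin{equation}\label{decay}
\det(I-C_T)\neq0\quad\Longrightarrow\quad\|\alpha_{\gamma(t)}\|=O(e^{-t})\ \text{ as }t\to\infty.
\end{equation}
So if $\inf\|\alpha\|>0$, then every point of $U$ is critical.

We also record one identity. If $\xi$ is a parallel normal field on an open subset of $U$, then $Y\xi=-f_*A_\xi Y$ is orthogonal to the bundle $V$ for every vector field $Y$. Differentiating this relation gives
\begin{equation}\label{second}
\ip{XY\xi}{v}=\ip{A_\xi J(v)X}{Y},\qquad X,Y\in E,\ v\in V.
\end{equation}

Our first proposition describes the linear algebra at a critical point.

\begin{proposition}\label{alg}
If $x\in U$ is critical, then $k\leq q$. If $k=q$, then $q\geq2$ and $\alpha=\ip{A\,\cdot}{\cdot}\,\xi$ at $x$ for some unit normal $\xi$. In that case the symmetric bilinear map $h:E\times E\to V$ defined by
\[
\ip{h(X,Y)}{v}=\ip{AJ(v)X}{Y}
\]
has the following properties:
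\begin{itemize}
\item[(a)] $\ip{h(X,X)}{h(X,X)}=0$ for all $X$;
\item[(b)] $h(X,\cdot)$ is injective for all $X$ in an open dense set.
\end{itemize}
\end{proposition}

\begin{proof}
If $k=1$, then $C_T$ has both eigenvalues $\pm1$, so $q\geq2$. Let $k\geq2$. Let $r\geq1$ be the minimum of $\dim\ker(I-C_T)$ over the unit sphere of $\Delta(x)$, and let $\Omega$ be the open set where it is attained. Then
\[
\mathcal Z=\{(T,X):\ T\in\Omega,\ X\neq0,\ C_TX=X\}
\]
is the complement of the zero section in a vector bundle of rank $r$ over $\Omega$. Its tangent space at $(T,X)$ projects onto $T^\perp$ and equals
\begin{equation}\label{tangent}
\{(T',Y):\ T'\perp T,\ (I-C_T)Y=C_{T'}X\}.
\end{equation}

The map $\tau:\mathcal Z\to E$, $\tau(T,X)=X$, is injective. Indeed, if $C_{T_1}X=C_{T_2}X=X$ for distinct unit vectors $T_1,T_2$, then $J(v)X=0$ for the timelike vector $v=2f(x)+f_*(T_1+T_2)$, contrary to Lemma \ref{jacobi}. By the constant rank theorem, $\tau$ is an immersion on the open set where its rank is maximal. Hence $k-1+r\leq q$, and so $k\leq q$.

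Assume now that $k=q$. Then $r=1$, and $\tau$ is a diffeomorphism from some nonempty open set onto an open set $\mathcal O\subset E$. Let $X=\tau(T,X)\in\mathcal O$ and $v=f(x)+f_*T$. The orthogonal complement of $v$ in $V$ is $v^\perp=\R v\oplus f_*T^\perp$. We have
\begin{equation}\label{two}
J(w)X\in\im J(v)\ \text{ for all }w\in v^\perp,\qquad \{w\in V:J(w)X=0\}=\R v .
\end{equation}
The first assertion follows from \eqref{tangent}. For the second, the subspace in question contains $v$ and no timelike vector, so it lies in $v^\perp$. If $T'\perp T$ and $C_{T'}X=0$, then $(T',0)\in\ker\tau_*$, so $T'=0$.

Since $\alpha(X,J(v)Y)=\alpha(J(v)X,Y)=0$, the map $\alpha(X,\cdot)$ vanishes on the hyperplane $\im J(v)$. So it has rank at most one for $X\in\mathcal O$. This is a polynomial condition, and hence $\alpha(X,\cdot)$ has rank exactly one for every nonzero $X\in E$.

Two maps of rank one with different images, whose sum has rank at most one, have the same kernel. So if the maps $\alpha(X,\cdot)$, $X\neq0$, did not all have the same image, they would all have the same kernel, of dimension $q-1>0$. This is impossible because $\alpha$ has trivial kernel on $E$. Thus $\alpha=\ip{A\,\cdot}{\cdot}\,\xi$, with $A$ invertible on $E$.

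Let $X\in\mathcal O$ again. Since $AX\perp\im J(v)$, the first part of \eqref{two} gives $h(X,X)\perp v^\perp$, that is, $h(X,X)\in\R v$. This proves (a) on $\mathcal O$, hence everywhere. By the second part of \eqref{two}, the adjoint $w\mapsto AJ(w)X$ of $h(X,\cdot)$ has rank $k=q$. So $h(X,\cdot)$ is injective for $X\in\mathcal O$, and (b) follows by considering minors.
\end{proof}

Pointwise algebra does not exclude $k=q\geq3$. For instance, $h\big((s,y),(s,y)\big)=(s^2+|y|^2,\,s^2-|y|^2,\,2sy)$, with $(s,y)\in\R\times\R^{q-1}$, satisfies (a) and (b) for every $q$. The obstruction comes from the structure equations of the Gauss map, which takes values in the de Sitter space $\Sp_1^{n+1}\subset\Lo^{n+2}$. The next result is a lightlike analogue of the characterizations of Veronese embeddings by isotropy and by planar geodesics; compare O'Neill \cite{ON} and Sakamoto \cite{Sa}.

\begin{proposition}\label{iso}
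Let $g:L^q\to\Sp_1^{2q+1}$, $q\geq2$, be a spacelike immersion whose second fundamental form $h$ satisfies \textup{(a)} and \textup{(b)} at every point. Then $q=2$, and any two such immersions are locally congruent.
\end{proposition}

\begin{proof}
We use the metric induced by $g$ and denote its shape operators by $B_\eta$. Polarizing (a) gives
\begin{equation}\label{polar}
B_{h(X,X)}X=0,\qquad \ip{h(X,X)}{h(Y,Z)}=-2\ip{h(X,Y)}{h(X,Z)}.
\end{equation}
Call $X$ \emph{regular} if $h(X,\cdot)$ is injective. The normal space has dimension $q+1$, so for regular $X$ the image of $h(X,\cdot)$ is exactly $h(X,X)^\perp$.

\emph{Step 1: the first derivative of $h$.}
By the Codazzi equation, $\nabla h$ is totally symmetric. Covariant differentiation of (a) gives $\ip{\nabla h(Y,X,X)}{h(X,X)}=0$. Put $Y=X$, and differentiate the resulting polynomial identity in $X$ in the direction $Y$. We obtain $\ip{\nabla h(X,X,X)}{h(X,Y)}=0$. Hence
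\[
\nabla h(X,X,X)=3\lambda(X)h(X,X)
\]
for regular $X$, where $\lambda$ is a rational function of degree one.

The reduced denominator of $\lambda$ divides every component of $h(X,X)$. Suppose that these components had a nonconstant common factor. Then $h(X,X)$ would be a quadratic form times a fixed vector, or a linear form times a linear map into the light cone. In both cases $h$ would take values in a line, contrary to (b). So $\lambda$ is linear. It is a smooth one-form, since it is uniquely determined by the linear equation
\begin{equation}\label{dh}
(\nabla_Zh)(X,Y)=\lambda(Z)h(X,Y)+\lambda(X)h(Y,Z)+\lambda(Y)h(X,Z).
\end{equation}

\emph{Step 2: the Ricci identity.}
Put $S(W,Z)=(\nabla_W\lambda)(Z)-\lambda(W)\lambda(Z)$. Differentiating \eqref{dh} gives
\[
(\nabla^2_{W,Z}h)(X,Y)=S(W,Z)h(X,Y)+S(W,X)h(Y,Z)+S(W,Y)h(X,Z)+\Sigma .
\]
Here $\Sigma$ is twice the sum of the six terms of the form $\lambda(W)\lambda(Z)h(X,Y)$, so it is symmetric in all four arguments. Therefore
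\begin{equation}\label{lhs}
(\nabla^2_{Z,X}h-\nabla^2_{X,Z}h)(X,X)=h\big(X,\ (3S(Z,X)-S(X,Z))X-2S(X,X)Z\big).
\end{equation}
Let $\eta=h(X,X)$. By \eqref{polar}, the Ricci and Gauss equations give
\[
R^\perp(Z,X)\eta=-h(X,B_\eta Z),\qquad R(Z,X)X=|X|^2Z-\ip XZX+\tfrac32B_\eta Z .
\]
So the left side of \eqref{lhs}, which is $R^\perp(Z,X)\eta-2h(R(Z,X)X,X)$, equals
\[
h\big(X,\ -4B_\eta Z-2|X|^2Z+2\ip XZX\big).
\]
For regular $X$ we conclude that $B_\eta Z\equiv\frac12\big(S(X,X)-|X|^2\big)Z$ modulo $X$. As $B_\eta$ is symmetric and $B_\eta X=0$, this means that
\begin{equation}\label{kappa}
\ip{h(X,X)}{h(Z,Z)}=\kappa\,\big(|X|^2|Z|^2-\ip XZ^2\big),\qquad S(X,X)=(1+2\kappa)|X|^2,
\end{equation}
where a priori $\kappa$ depends on $X$. By continuity, \eqref{kappa} holds for all $X\neq0$. The first equation is symmetric in $X$ and $Z$, so $\kappa$ depends only on the point of $L$. Also $\kappa\neq0$: otherwise the null vectors $h(X,X)$ would be pairwise orthogonal, hence collinear, contrary to (b).

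Regard $h$ as a linear map on symmetric $2$-tensors. By \eqref{kappa},
\[
\ip{h(P)}{h(P')}=\kappa\,(\tr P\tr P'-\tr PP').
\]
This form is nondegenerate for $q\geq2$. So $h$ is injective on symmetric tensors, and $q(q+1)/2\leq q+1$. Thus $q=2$.

\emph{Step 3: uniqueness.}
Differentiate the first equation in \eqref{kappa} in the direction $X$, with $X,Z$ orthonormal. By \eqref{dh} and \eqref{polar} we get $d\kappa=4\kappa\lambda$. In particular, $S$ is symmetric. The function $\varphi=|\kappa|^{-1/4}$ satisfies $d\varphi=-\varphi\lambda$, so
\[
\operatorname{Hess}\varphi=-\varphi S=\psi\,\ip{\cdot}{\cdot},\qquad\psi=-(1+2\kappa)\varphi .
\]
On a surface this equation implies $d\psi=-K\,d\varphi$, and the Gauss curvature is $K=1+\frac32\kappa$. On the other hand, $\kappa=\pm\varphi^{-4}$ gives $d\psi=(6\kappa-1)\,d\varphi$. Hence $\kappa\,d\varphi=0$. It follows that $\lambda=0$ and $S=0$, and then $\kappa=-\frac12$ and $K=\frac14$.

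So $h$ is a parallel isomorphism from the bundle of symmetric $2$-tensors onto the normal bundle, and \eqref{kappa} determines the normal metric. Given two such immersions, a local isometry between the two surfaces therefore lifts to a parallel isometry of the normal bundles that preserves $h$. The fundamental theorem of submanifolds gives the congruence.
\end{proof}

We now check the stated properties of $\mathcal V^4$. It is closed in $\Hy^5$. Its points are the matrices
\[
P=a\,e_1e_1^t+b\,e_2e_2^t,\qquad a,b>0,\quad 2ab=1,
\]
where $(e_1,e_2,y)$ is an orthonormal basis of $\R^3$. The map $P\mapsto\ker P=\R y$ fibers $\mathcal V^4$ over $\R P^2$, and the fibers are totally geodesic planes $\Hy^2$.

The vector $g_0=\sqrt2\,(yy^t-\frac12I)$ satisfies $\ip{g_0}{P'}=\sqrt2\,y^tP'y$ for every symmetric $P'$. So $g_0$ is a unit normal, and it is constant on the fibers. Rotating $y$ towards $e_1$ gives $\dot P=-a(e_1y^t+ye_1^t)$ and $\dot g_0=\sqrt2\,(e_1y^t+ye_1^t)$, and similarly for $e_2$. The principal curvatures are therefore
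\[
0,\quad 0,\quad \sqrt2/a,\quad\sqrt2/b .
\]
The product of the last two is $4$, so $\|\alpha\|^2\geq8$. In particular, all points of $\mathcal V^4$ are critical.

\begin{proof}[Proof of Theorem \ref{main}]
The two alternatives are incompatible, since $\|\alpha\|^2\geq8$ on $\mathcal V^4$. If $k>q$, then $k\geq2$, and no point of $U$ is critical by Proposition \ref{alg}. At each point of $U$, the analytic function $\det(I-C_T)$ on the unit sphere of $\Delta$ is then nonzero almost everywhere, and \eqref{decay} applies.

Let $k=q$ and suppose that (i) fails. Then every point of $U$ is critical. By Proposition \ref{alg}, locally on $U$ we have $\alpha=\ip{A\,\cdot}{\cdot}\,\xi$, with $A$ of rank $q\geq2$. The Codazzi equation gives $\ip{AY}{Z}\nabla^\perp_X\xi=\ip{AX}{Z}\nabla_Y^\perp\xi$, so $\xi$ is parallel. Thus the subspace $\Lo^{n+2}=\R f\oplus f_*TM\oplus\R\xi$ is locally constant.

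We pass to the Gauss parametrization of Dajczer-Gromoll \cite{DG}. Since $\xi_*=-f_*A$, locally $\xi=g\circ\sigma$, where $\sigma$ is a submersion onto a leaf space $L^q$ and $g:L^q\to\Sp_1^{n+1}$ is a spacelike immersion. The normal space of $g$ at $\sigma(x)$ is $V$, which contains $f(x)$. By \eqref{second}, the second fundamental form of $g$ is the map $h$ of Proposition \ref{alg}, once $E$ is identified with $T_{\sigma(x)}L$.

Proposition \ref{iso} now gives $q=2$ and $n=4$. The same discussion applies to $\mathcal V^4$, so $g$ is locally congruent to $g_0$. The congruence carries normal spaces to normal spaces, and after changing its sign we may assume that it preserves time orientation. The normal spaces of $g_0$ meet $\Hy^5$ in the fibers of $\mathcal V^4$. Hence each point of $U$ has a neighborhood that $f$ maps onto an open subset of a congruent copy of $\mathcal V^4$.

It follows that the scalar curvature on $U$ is a constant different from that of $\Hy^4$. Outside $U$ we have $\nu\geq3$, so the scalar curvature there equals that of $\Hy^4$. Thus $U$ is closed, and $U=M^4$.

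Each copy of $\mathcal V^4$ is a connected analytic submanifold cut out of $\Hy^m$ by polynomials. So two copies that share an open subset coincide, and $f(M^4)$ lies in a single copy. A local isometry from a complete manifold is a covering, and $\pi_1(\mathcal V^4)=\pi_1(\R P^2)=\mathbb Z_2$. This is (ii).
\end{proof}

The examples in the next proof are bounded at infinity by a focal submanifold of the isoparametric family defined by $|\sum z_j^2|^2$ (see Nomizu \cite{No}), or are obtained from these by rotation.

\begin{proof}[Proof of Theorem \ref{sharp}]
For $k=0$ take a small geodesic sphere. For $k\geq1$ write $\Lo^{2k+3}=\R\oplus\mathbb C^{k+1}$ and put
\[
\mathcal C^{2k+1}=\{(x_0,z)\in\Hy^{2k+2}:\ |z_1^2+\dots+z_{k+1}^2|=1\}.
\]
This is a closed regular level set, and so it is complete. Its points are
\[
P=\big(\sqrt2\,a,\ e^{i\theta}(ay+iw)\big),\qquad y\in\Sp^k\subset\R^{k+1},\quad w\in y^\perp,\quad a=\sqrt{1+|w|^2}.
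\]
The unit vector $g=(1,\sqrt2\,e^{i\theta}y)$ satisfies $\ip gP=0=\ip{dg}{P}$, so it is normal to $\mathcal C^{2k+1}$. It does not depend on $w$, which gives $k$ vanishing principal curvatures.

Write $w=by'$ with $y'$ a unit vector orthogonal to $y$, so that $a^2-b^2=1$. Moving with $\dot\theta=1$, $\dot y=\pm y'$, $\dot y'=\mp y$ gives
\[
\dot P=(a\mp b)\big(0,e^{i\theta}(iy\pm y')\big),\qquad\dot g=\sqrt2\,\big(0,e^{i\theta}(iy\pm y')\big).
\]
Moving only $y$, in a direction orthogonal to $y$ and $y'$, gives $\dot g=(\sqrt2/a)\dot P$. So the remaining principal curvatures with respect to $-g$ are $\sqrt2\,(a+b)$, $\sqrt2\,(a-b)$, and $\sqrt2/a$ with multiplicity $k-1$. Hence $\nu\equiv k$ and $\|\alpha\|^2\geq4(a^2+b^2)\geq4$. This settles the case $n=2k+1$.

Let $j=n-2k-1>0$. The linear function $\rho=\sqrt2\,x_0-\sqrt3\operatorname{Re}z_1$ has the form $\ip{\cdot}{e}$ with $\ip ee=1$. It is positive on $\mathcal C^{2k+1}$, because $|z_1|\leq a$ there. Consider the rotation hypersurface
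\[
\mathcal C^{2k+1}\times\Sp^j\to\Hy^{n+1}\subset e^\perp\oplus\R^{j+1},\qquad(P,s)\mapsto\big(P-\rho(P)e,\ \rho(P)s\big).
\]
It is properly embedded, hence complete, and $(g-\rho(g)e,\rho(g)s)$ is a unit normal. With respect to the opposite normal, its principal curvatures are those found above together with $\rho(g)/\rho(P)$, which has multiplicity $j$. Since $\rho(g)=\sqrt2-\sqrt6\,y_1\cos\theta$ is not identically zero, we have $\nu_0=k$ and $\|\alpha\|\geq2$.
\end{proof}

We turn to Theorem \ref{nonpos}. A symmetric bilinear map $\beta:E\times E\to W$ into a Euclidean space is \emph{nonpositive} if
\[
K_\beta(X,Y)=\ip{\beta(X,X)}{\beta(Y,Y)}-\|\beta(X,Y)\|^2\leq0\quad\text{for all }X,Y.
\]
Florit's estimate \cite{Fl} says that the kernel of such a map has dimension at least $\dim E-2\dim W$.

\begin{proposition}\label{k2}
If $f$ has nonpositive extrinsic curvature and $k\geq2$, then no point of $U$ is critical.
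\end{proposition}

\begin{proof}
Suppose that $x$ is critical. Since $\dim V\geq3$, the polynomial $Q(v)=-\ip vv$ is irreducible, and it divides every polynomial that vanishes on the light cone. So we can write
\[
J(v)^{-1}=Q(v)^{-d}G(v),
\]
where $d$ is an integer and the rational map $G$ is defined and nonzero on a nonempty open subset $\Omega$ of the future light cone. As $J$ is singular on $\Omega$, we have $d\geq1$. For $v\in\Omega$, the bilinear map $\Gamma_v(X,Y)=\alpha(G(v)X,Y)$ is symmetric and nonzero, and it depends continuously on $v$.

Let $v,v'\in\Omega$ be linearly independent. By Lemma \ref{jacobi}, the map $\beta=\alpha^{v+v'}$ is nonpositive. The endomorphism $P=J(v)J(v+v')^{-1}$ is symmetric with respect to $\beta$, so its primary components are $\beta$-orthogonal. Let $E_0$ and $E_1$ be its generalized eigenspaces for $0$ and $1$. For $\varepsilon>0$,
\[
\alpha^{v+\varepsilon v'}(X,X)=\beta\big((P+\varepsilon(I-P))^{-1}X,X\big).
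\]
On the primary components other than $E_0$, this inverse stays bounded as $\varepsilon\to0$. On $E_0$ it is $\varepsilon^{-1}$ times a unipotent map, so it is the square of a real polynomial in $P$. The same holds with $v,P,E_0$ replaced by $v',I-P,E_1$. Hence, for fixed $X$, there are $X_\varepsilon\in E_0$ and $X'_\varepsilon\in E_1$ with
\[
\alpha^{v+\varepsilon v'}(X,X)=\beta(X_\varepsilon,X_\varepsilon)+O(1),\qquad\alpha^{v'+\varepsilon v}(X,X)=\beta(X'_\varepsilon,X'_\varepsilon)+O(1).
\]
Since $\beta(E_0,E_1)=0$, nonpositivity gives $\ip{\beta(X_\varepsilon,X_\varepsilon)}{\beta(X'_\varepsilon,X'_\varepsilon)}\leq0$. Multiply each factor by the $d$-th power of $Q(v+\varepsilon v')=Q(v'+\varepsilon v)=-2\varepsilon\ip{v}{v'}>0$, and let $\varepsilon\to0$. We get
\[
\ip{\Gamma_v(X,X)}{\Gamma_{v'}(X,X)}\leq0 .
\]
Since $k\geq2$, we can let $v'\to v$. Then $\Gamma_v(X,X)=0$ for all $X$, a contradiction.
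\end{proof}

The equality case of Florit's estimate is the algebraic basis of the splitting theorem of Florit-Zheng \cite{FZ}. The following lemma is theirs, and we include a proof for completeness.

\begin{lemma}\label{fz}
Let $\beta:E\times E\to W$ be nonpositive with trivial kernel, where $\dim E=2p$ and $\dim W=p$. Then there are an orthonormal basis $\xi_1,\dots,\xi_p$ of $W$ and a basis $a_1,b_1,\dots,a_p,b_p$ of $E^*$ such that $\beta(X,X)=\sum a_i(X)b_i(X)\xi_i$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Call $X$ asymptotic if $\beta(X,X)=0$. Differentiating $K_\beta(X+tY,Z)\leq0$ at $t=0$ shows that
\begin{equation}\label{asym}
\beta(X,X)=\beta(X,Z)=0\quad\Longrightarrow\quad\beta(X,E)\perp\beta(Z,Z).
\end{equation}
By Otsuki's lemma (see \cite{DT}), nonzero asymptotic vectors exist because $\dim E>\dim W$. Choose one, $X$, for which the rank $r$ of $\beta(X,\cdot)$ is least. Let $E'=\ker\beta(X,\cdot)$, let $W'=\beta(E',E')^\perp$, let $d=\dim W'$, and let $D\ni X$ be the kernel of $\beta|_{E'\times E'}$. Florit's estimate gives $\dim D\geq2d-r$.

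By minimality and \eqref{asym}, each nonzero $Z\in D$ induces an injection $\phi_Z=\beta(Z,\cdot):E/E'\to W'$. So $r\leq d$ and $\dim D\leq d$, and therefore $\dim D=d=r$.

Suppose that $Z,Z'\in D$ are linearly independent. Then $N=\phi_{Z'}\phi_Z^{-1}$ has no real eigenvalue. After adding a multiple of $Z$ to $Z'$, we have $N^2w=-b^2w$ with $b\neq0$ and $w\neq0$. Choose $Y,Y'$ with $\phi_ZY=w$ and $\phi_ZY'=-Nw$. Then $K_\beta(Y+sZ,Y'+sZ')$ is quadratic in $s$ with leading coefficient $4b^2\|w\|^2>0$, a contradiction. So $r=1$.

Write $W'=\R\xi_1$ with $\|\xi_1\|=1$, and $E'=\ker a_1$. As quadratic forms, $\ip\beta{\xi_1}=a_1b_1$ with $b_1(X)\neq0$. Apply the induction hypothesis to $\ker a_1\cap\ker b_1$. It splits into planes $D_2,\dots,D_p$, and we obtain $\xi_i,a_i,b_i$ for $i\geq2$. Extend $a_i,b_i$ to $E$ so that they vanish on $X$. Then $\ip\beta{\xi_i}=a_ib_i+a_1m_i$ with $m_i\in E^*$ and $m_i(X)=0$.

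Each $D_j$ is spanned by asymptotic vectors, so \eqref{asym} gives $m_i(D_j)=0$ for $j\neq i$. After adding multiples of $a_1$ to $a_i$ and $b_i$, we thus have $\ip\beta{\xi_i}=a_ib_i+c_ia_1^2$. Let $Y$ be the vector dual to $a_1$. For $Z\in D_i$ with $\beta(Z,Z)=\pm\xi_i$ we get $K_\beta(Y,Z)=\pm c_i$. Hence $c_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonpos}]
If $k\geq2$, apply Proposition \ref{k2} and \eqref{decay}. By Florit's estimate, the remaining case is $k=1$ and $n=2p+1$. The case $p=1$ is treated in Section \ref{sec:milnor}. Here we let $p\geq2$ and show that no point $x\in U$ is critical.

By Lemma \ref{fz}, on $U$ we have $\Delta^\perp=D_1\oplus\dots\oplus D_p$ with $\dim D_i=2$. The shape operator $A_i=A_{\xi_i}$ has kernel $\Delta\oplus\bigoplus_{j\neq i}D_j$. These data can be chosen smoothly near $x$. Indeed, let $\eta,\zeta$ be normal fields with values $\sum\xi_i$ and $\sum i\,\xi_i$ at $x$. Near $x$, the $D_i$ are the eigenspaces of $A_\eta^{-1}A_\zeta$ on $\Delta^\perp$ for its $p$ distinct eigenvalues, and $\xi_i$ spans $\alpha(D_i,D_i)$.

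Put $\psi_{ij}=\ip{\nabla^\perp\xi_j}{\xi_i}$ for $i\neq j$. For $X,Y\in\ker A_i$ and $Z\in D_j$, the $\xi_i$-component of the Codazzi equation reads
\[
\psi_{ij}(X)\ip{A_jY}{Z}=\psi_{ij}(Y)\ip{A_jX}{Z}.
\]
Given $X$, we can choose $Y,Z\in D_j$ with $\ip{A_jX}Z=0\neq\ip{A_jY}Z$. So $\psi_{ij}$ vanishes on $\ker A_i$, and by skew-symmetry also on $\ker A_j$. Hence every $\xi_i$ is parallel, and $\xi_{i*}=-f_*A_i$.

On a small neighborhood of $x$, write $\xi_i=g_i\circ\sigma_i$, where $\sigma_i$ is a submersion onto a surface. The map $(\sigma_1,\dots,\sigma_p)$ is also a submersion, since its differential has kernel $\Delta$. After shrinking the neighborhood, $\ip{g_i(y_i)}{g_j(y_j)}=0$ therefore holds for independent variables $y_i,y_j$. So the linear spans $S_i\subset\Lo^{m+1}$ of the images of the $\xi_i$ are mutually orthogonal.

Each $S_i$ contains the spacelike subspace $F_i=\R\xi_i(x)\oplus f_*\im A_i(x)$, and $\bigoplus F_i=V^\perp$. Hence $S_i=F_i\oplus N_i$, where the $N_i$ are mutually orthogonal subspaces of the Lorentzian plane $V$. By \eqref{second},
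\[
v\in V,\quad v\perp N_i\quad\Longrightarrow\quad A_iJ(v)=0 .
\]
In particular, no timelike vector of $V$ is orthogonal to any $N_i$. As $p\geq2$, each $N_i$ is thus a line that is neither spacelike nor timelike. So all the $N_i$ equal one lightlike line $\R v$, and $J(v)=0$. This means that $C_T=I$ for some unit $T\in\Delta(x)$. Then $I-C_{-T}$ is invertible, so $x$ is not critical.
\end{proof}

\section{Milnor's conjecture}\label{sec:milnor}

Milnor's conjecture \cite{KO} predicts, in particular, that a complete surface of $\R^3$ with nonpositive curvature and $\inf\|\alpha\|>0$ is flat. For surfaces of $\Hy^3$ with nonpositive extrinsic curvature, G\'alvez-Mart\'inez-Teruel \cite{GMT} showed that a single principal curvature cannot be bounded away from zero. The higher-dimensional question was raised in \cite{CFGMS}. There the statement below is proved for $n\geq5$ and announced without proof for $n=4$, while the case $n=3$ is left open.

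\begin{theorem}\label{milnor}
Let $f:M^n\to\Hy^{n+1}$, $n\geq3$, be a complete hypersurface with nonpositive extrinsic curvature. Then $\inf\|\alpha\|=0$.
\end{theorem}

This is the case $p=1$ of Theorem \ref{nonpos}. By Proposition \ref{k2}, only the case $n=3$, $k=1$ remains, and it needs a global argument. Ours is modelled on the proof of Hilbert's theorem through the sine-Gordon equation \cite{Hi,Ho}. The new difficulty is that the relevant vector fields do not commute, so no global Chebyshev coordinates are available.

\begin{proof}
Let $n=3$ and $k=1$, and suppose that $\|A\|\geq\varepsilon>0$, where $A$ is the shape operator. We may assume that $M^3$ is simply connected. Every point of $U$ is critical, so $C_T$ has eigenvalues $1$ and $-1$ for unit $T\in\Delta$. Let $\Pi_\pm$ be the corresponding eigenprojections.

\emph{Step 1: $U=M^3$.}
The continuous function $\mu=\frac12\big(\|A\|^2-(\tr A)^2\big)$ vanishes outside $U$. On $U$ it equals $-\det A|_{\Delta^\perp}>0$. By Lemma \ref{jacobi}, the shape operator along a leaf is
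\[
A_t=e^tA\Pi_++e^{-t}A\Pi_- ,
\]
and so $\mu$ is constant along the leaf. The operators $A\Pi_\pm$ are symmetric of rank one and their sum has negative determinant. Their traces therefore have opposite signs, and $\tr A_t=0$ for some $t$. At that point $2\mu=\|A_t\|^2\geq\varepsilon^2$. Thus $\mu\geq\varepsilon^2/2$ on $U$, so $U$ is closed and $U=M^3$.

\emph{Step 2: a sine-Gordon inequality.}
There are global unit vector fields $T\in\Delta$ and $X,Y\in\Delta^\perp$ with $\nabla_XT=-X$ and $\nabla_YT=Y$. Let $\theta\in(0,\pi)$ be the angle between $X$ and $Y$. Since $\nabla_TC_T=C_T^2-I=0$, we have $\nabla_TX=\nabla_TY=0$ and $T\theta=0$.

Write $\nabla_XY=\cos\theta\,T+a$ and $\nabla_YX=-\cos\theta\,T+b$, with $a,b\in\Delta^\perp$. The equation $R(X,Y)T=0$ becomes
\[
(I+C_T)a+(I-C_T)b=0 .
\]
The two terms lie in $\R X$ and $\R Y$ respectively, so both vanish. Hence $a\in\R Y$ and $b\in\R X$. But $a\perp Y$ and $b\perp X$, so $a=b=0$. Therefore
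\begin{equation}\label{brackets}
[X,Y]=2\cos\theta\,T,\qquad[Y,T]=Y .
\end{equation}

Put $u=X\theta$, and define the unit field $Z\perp X$ by $Y=\cos\theta\,X+\sin\theta\,Z$. Then $\nabla_XX=T-uZ$, and consequently $\ip{R(Y,X)X}{Z}=\sin\theta-Yu$. By the Gauss equation this equals $-(1+\mu)\sin\theta$. Thus
\begin{equation}\label{sg}
Yu=(2+\mu)\sin\theta\geq2\sin\theta .
\end{equation}

\emph{Step 3: the contradiction.}
By \eqref{sg}, $u$ is not identically zero. After replacing $(X,Y)$ by $(-X,-Y)$ if necessary, there is an integral curve $c:[-2\ell,2\ell]\to M^3$ of $X$ on which $u\geq u_0>0$. The flow $\phi_r$ of the unit field $Y$ is complete. Put $\Psi(s,r)=\phi_r(c(s))$, and pull back all functions by $\Psi$. Since $\Psi_s$ is invariant under the flow, \eqref{brackets} gives
\[
\Psi_s=X+w_rT-wY,\qquad w_{rr}=2\cos\theta,\qquad w(s,0)=w_r(s,0)=0 .
\]
As $T\theta=0$, we obtain for $r\geq0$
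\begin{equation}\label{system}
\theta_s+w\theta_r=u,\qquad u_r>0,\qquad u(s,r)\geq u_0+2\int_0^r\sin\theta(s,r')\,dr' .
\end{equation}

Let $r_t(s)$ be the solution of $dr/ds=w(s,r)$ with $r_t(0)=t$. We have $r_0\equiv0$, and distinct solutions do not cross. So the values $t\geq0$ for which $r_t$ is defined on all of $[-2\ell,2\ell]$ form an interval $[0,t^*)$, with $0<t^*\leq\infty$.

Fix $0<t<t^*$. The region $0\leq r\leq r_t(s)$ is filled by the graphs of the $r_{t'}$ with $0\leq t'\leq t$. Along each graph, $d\theta/ds=u\geq u_0$ and $0<\theta<\pi$. With $\delta=u_0\ell<\pi/4$, it follows that in this region
\[
\theta\geq\delta\ \text{ for }s\geq-\ell,\qquad\theta\leq\pi-\delta\ \text{ for }s\leq\ell .
\]
For $s\geq-\ell$ we thus have $\cos\theta\leq\cot\delta\,\sin\theta$. By \eqref{system}, this gives $w_r\leq u\cot\delta$ and then $w\leq ru\cot\delta$. In the same way, $w\geq-ru\cot\delta$ for $s\leq\ell$. Along the graph of $r_t$, these inequalities say that
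\[
\frac{d\log r_t}{ds}\leq\cot\delta\,\frac{d\theta}{ds}\ \text{ for }s\geq-\ell,\qquad\frac{d\log r_t}{ds}\geq-\cot\delta\,\frac{d\theta}{ds}\ \text{ for }s\leq\ell .
\]
Integrating from $s=0$ and putting $\Lambda=e^{\pi\cot\delta}$, we find
\[
r_t\leq\Lambda t\ \text{ on }[-2\ell,2\ell],\qquad r_t\geq t/\Lambda\ \text{ on }[-\ell,\ell].
\]
If $t^*$ were finite, the first bound would show that $r_{t^*}$ is defined on all of $[-2\ell,2\ell]$, contrary to the definition of $t^*$. So $t^*=\infty$. By the second bound and \eqref{system}, we have $u(s,r_t(s))\geq2t\sin\delta/\Lambda$ for $|s|\leq\ell$. Hence
\[
\pi>\int_{-\ell}^{\ell}u(s,r_t(s))\,ds\geq\frac{4\ell\sin\delta}{\Lambda}\,t
\]
for every $t>0$, which is absurd.
\end{proof}

The hypersurfaces $\mathcal C^3$ and $\mathcal V^4$ have positive relative nullity and nonnegative extrinsic curvature. They show that the sign condition in Theorem \ref{milnor} cannot be replaced by the condition $\nu\geq n-2$ that it implies. For $n=2$ there need not be any relative nullity, and our methods do not apply.

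\end{document}
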